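\documentclass{elsart}
\usepackage{amssymb}
\usepackage{hyperref}

\begin{document}

\begin{frontmatter}
\title{Hadwiger's conjecture and Kempe chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Kempe chain of a colored graph is a component of the subgraph induced by
two color classes. Hadwiger's conjecture asks for a $K_k$ minor in every graph
of chromatic number $k$. It fails for large $k$ and is open for $k=7,8,9$. We
determine asymptotically how large a clique minor is forced by Kempe chains.
If $k$ vertices of distinct colors are pairwise joined by such chains, then
$K_{\lfloor k/2\rfloor+1}$ is a minor, and the factor $1/2$ is best possible.
By the same method we prove that graphs with no $K_8$ minor are $9$-colorable,
that graphs with no $K_9$ minor are $11$-colorable, and that even-hole-free
graphs satisfy Steiner's conjectured replacement for Hadwiger's conjecture.
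\end{abstract}
\end{frontmatter}

\section{Introduction}

A Kempe chain of a properly colored graph is a component of the subgraph
induced by two color classes. Exchanging the two colors on a chain gives
another proper coloring. So when a coloring cannot be improved, certain
vertices must be joined by two-colored paths, and one would like to turn these
paths into a minor. The difficulty is that paths with a common color may meet.

This problem was studied by K\"undgen, Pelsmajer and Ramamurthi~\cite{KPR} and
by Kriesell and Mohr~\cite{KM}. They found patterns of paths which always give
the corresponding rooted minor, such as $K_4$ and cycles, and patterns which
do not, such as $K_7$. Bipartite patterns in general were left open. Bonamy,
Heinrich, Legrand-Duchesne and Narboni~\cite{BHLN} constructed $k$-colored
graphs in which any two color classes induce a connected graph, and whose
clique minors have order at most $(2/3+o(1))k$. In this paper we treat all
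bipartite patterns, find the asymptotic answer for the complete pattern, and
obtain new bounds in open cases of Hadwiger's conjecture.

All graphs are finite and simple, and all colorings are proper. We write
$\chi(G)$ for the chromatic number, $\omega(G)$ for the clique number and
$N(v)$ for the set of neighbors of $v$.

\begin{defn}
Two disjoint vertex sets are \textbf{adjacent} if some edge joins them. A
\textbf{clique model} is a family of disjoint, pairwise adjacent vertex sets,
called \textbf{branch sets}, each of which induces a connected graph. The
\textbf{Hadwiger number} $h(G)$ is the largest number of branch sets in a
clique model, that is, the largest $k$ such that $K_k$ is a minor of $G$.
\end{defn}

\begin{defn}
A \textbf{Kempe clique} of a colored graph is a set of vertices of distinct
colors, any two of which lie in a common Kempe chain.
\end{defn}

\begin{defn}
A vertex is \textbf{bisimplicial} if its neighborhood is the union of two
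cliques. A graph is \textbf{even-hole-free} if it has no induced cycle of even
length.
\end{defn}

\begin{conj}[Hadwiger~\cite{Had}]
Every graph $G$ satisfies $\chi(G)\le h(G)$.
\end{conj}

The conjecture holds when $\chi(G)\le 6$, the last case being due to Robertson,
Seymour and Thomas~\cite{RST}. It was disproved for large chromatic number in
2026~\cite{OAI}, and Ryan showed that $\chi(G)/h(G)$ can be arbitrarily close
to $3/2$ (see~\cite{PW}). On the other hand, Norin and Steiner~\cite{NS} proved
that $\chi(G)=O(h(G))$, and Postle and Wood~\cite{PW} obtained a moderate
explicit constant. The following is now the natural general statement.

\begin{conj}[Steiner~\cite{St}]\label{conj:St}
Every graph $G$ satisfies $\chi(G)\le\lceil\frac32h(G)\rceil$.
\end{conj}

The counterexamples leave the small cases of Hadwiger's conjecture open. Albar
and Gon\c{c}alves~\cite{AG} proved that graphs with no $K_7$ minor are
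$8$-colorable and that graphs with no $K_8$ minor are $10$-colorable. Rolek and
Song~\cite{RSo} reproved this with Kempe chains, and showed that graphs with no
$K_9$ minor are $12$-colorable. To our knowledge these are the best earlier
bounds. We lower the last two to $9$ and $11$ (Theorem~\ref{thm:small}).

Hadwiger's conjecture is also known for several classes of graphs. Reed and
Seymour~\cite{RSe} proved it for line graphs, and Belkale and
Chandran~\cite{BC} for proper circular arc graphs. In both classes every vertex
is bisimplicial, and Chudnovsky and Fradkin~\cite{CF} proved the conjecture for
all graphs with this property. It is natural to assume only that every induced
subgraph has \emph{some} bisimplicial vertex. By a theorem of Chudnovsky and
Seymour~\cite{CS}, this includes the even-hole-free graphs. Greedy coloring
gives $\chi\le2\omega-1\le2h-1$ for these graphs. We prove
Conjecture~\ref{conj:St} for them (Theorem~\ref{thm:ehf}).

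Both results come from Theorem~\ref{thm:bip}, which turns any bipartite pattern
of Kempe chains into a rooted minor. It also gives the lower bound in
Theorem~\ref{thm:half}, where we show that a Kempe clique of order $k$ forces a
clique minor of order $(1/2+o(1))k$ and no more.

\begin{rem}{Scope and credit:}
We fall short of proving Hadwiger's conjecture itself for even-hole-free
graphs, and we do not improve the bound for $K_7$. An unrooted statement
related to Theorem~\ref{thm:bip} appears in Biswal, Lee and Rao~\cite{BLR}. We
also recall an unrefereed announcement of a proof of the bipartite case by
matroid union, for which we cannot give a reference. We therefore claim no
priority for Theorem~\ref{thm:bip} or for the use of matroids, and give a
complete proof. To our knowledge Theorems~\ref{thm:half}, \ref{thm:ehf}
and~\ref{thm:small} are new.
\end{rem}

\section{Preliminaries}

The \textbf{rank} of a set of edges is the largest number of its edges that
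form a forest. We need Rado's theorem for this rank function, and two
structural results.

\begin{thm}[Rado~\cite{Rado}]\label{thm:rado}
Let $(E_y)_{y\in Y}$ be a finite family of sets of edges of a graph. Suppose
that $\bigcup_{y\in Y'}E_y$ has rank at least $|Y'|$ for every $Y'\subseteq Y$.
Then there are distinct edges $e_y\in E_y$, for $y\in Y$, which form a forest.
\end{thm}

\begin{thm}[Chudnovsky and Seymour~\cite{CS}]\label{thm:cs}
Every nonempty even-hole-free graph has a bisimplicial vertex.
\end{thm}

\begin{thm}[J{\o}rgensen~\cite{Jor}, Song and Thomas~\cite{ST}]\label{thm:ext}
A graph on $n\ge8$ vertices with no $K_8$ minor has at most $6n-20$ edges. A
graph on $n\ge9$ vertices with no $K_9$ minor has at most $7n-27$ edges.
\end{thm}

The next lemma is the standard source of Kempe cliques.

\begin{lem}\label{lem:kempe}
Suppose that $G$ is not $(k-1)$-colorable and that $G-v$ is colored with $k-1$
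colors. Then every color occurs on $N(v)$. The set $T$ of neighbors of $v$
whose color occurs only once on $N(v)$ is a Kempe clique of $G-v$, and
$|T|\ge2(k-1)-|N(v)|$.
\end{lem}
\begin{pf}
A color missing from $N(v)$ could be given to $v$, so no color is missing. If
$u,w\in T$ lie in different chains of their two colors, exchange the colors on
the chain containing $u$. The old color of $u$ is then missing from $N(v)$, a
contradiction. Finally, $|N(v)|\ge|T|+2(k-1-|T|)$. \qed
\end{pf}

\begin{defn}
Let $Q$ and $Z$ be disjoint vertex sets. We say that $Q$ is \textbf{completable
through $Z$} if $G[Q\cup Z]$ has a clique model with $|Q|$ branch sets, each
containing exactly one vertex of $Q$.
\end{defn}

A clique is completable through the empty set. More generally, suppose that
every vertex of $Z$ is adjacent to every vertex of $Q$, and that $Q$ becomes a
clique when some $|Z|$ of its vertices are removed. Then $Q$ is completable
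through $Z$: join each of these vertices to its own vertex of $Z$. We use this
observation for $|Z|\le2$.

\section{Clique minors from Kempe chains}

Let $L$ and $R$ be disjoint sets of vertices of a colored graph $G$, such that
the vertices of $L\cup R$ have distinct colors. We call them \emph{roots}. Let
$F\subseteq L\times R$ be a set of pairs, each of which lies in a common Kempe
chain.

\begin{defn}
An \textbf{$F$-model} is a family of disjoint connected sets $X_u$, one for
each root $u$, such that $u\in X_u$, every vertex of $X_u$ has the color of
some root, and $X_u$ is adjacent to $X_w$ whenever $(u,w)\in F$.
\end{defn}

We shall show that an $F$-model always exists. Suppose not, and take a
counterexample $G$ with as few vertices as possible and, subject to this, as
few edges as possible. Call a color \emph{left} if it occurs on $L$ and
\emph{right} if it occurs on $R$. By minimality every vertex has a left or a
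right color, and every edge joins a left color to a right color. We use the
notation of Table~\ref{tab:one}.

\begin{table}[h]
\begin{tabular}{|p{0.1\linewidth}p{0.82\linewidth}|}
\hline
$V_L$, $V_R$ & the vertices, other than roots, with a left color and with a
right color\\
$K$ & the graph on $V_R\cup R$ in which two vertices are adjacent when they
have the same color\\
$E_y$ & for $y\in V_L$, the set of edges of $K$ whose two ends are neighbors
of $y$ in $G$\\
$\rho(Y)$ & for $Y\subseteq V_L$, the rank of $\bigcup_{y\in Y}E_y$\\
\hline
\end{tabular}
\caption{Notation for a smallest graph with no $F$-model}
\label{tab:one}
\end{table}

If $V_L$ and $V_R$ are both empty, then each pair in $F$ is an edge, and the
roots themselves form an $F$-model. Since the two sides play symmetric roles,
we may assume that $|V_L|\ge|V_R|$, and hence that $V_L\ne\emptyset$.

\begin{lem}\label{lem:nonempty}
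$E_y\ne\emptyset$ for every $y\in V_L$.
\end{lem}
\begin{pf}
If $E_y$ is empty, then no two neighbors of $y$ have the same color. So $y$ is
not an inner vertex of any two-colored path, and $G-y$ is a smaller
counterexample. \qed
\end{pf}

\begin{lem}\label{lem:forest}
There are a nonempty set $Y\subseteq V_L$ and edges $e_y\in E_y$, for
$y\in Y$, which form a forest $\Phi$ on $V(K)$ with the following property.
For every $y\in Y$, any two neighbors of $y$ of the same color lie in the same
component of $\Phi$.
\end{lem}
\begin{pf}
The graph $K$ has $|V_R|+|R|$ vertices and $|R|$ components. Hence
$\rho(V_L)\le|V_R|\le|V_L|$. Let $Y$ be a minimal nonempty subset of $V_L$ with
$\rho(Y)\le|Y|$. Every nonempty proper subset $Y'$ of $Y$ satisfies
$\rho(Y')\ge|Y'|+1$. If $|Y|\ge2$, this gives $\rho(Y)\ge\rho(Y-y)\ge|Y|$ for
$y\in Y$. If $|Y|=1$, then $\rho(Y)\ge1$ by Lemma~\ref{lem:nonempty}. Thus
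$\rho(Y)=|Y|$, and Theorem~\ref{thm:rado} applies.

The resulting forest has $\rho(Y)$ edges, so it is a maximal forest in
$\bigcup_{y\in Y}E_y$. Every edge of this union therefore has both ends in one
component of the forest. \qed
\end{pf}

\begin{thm}\label{thm:bip}
For all $G$, $L$, $R$ and $F$ as above, there is an $F$-model.
\end{thm}
\begin{pf}
Consider the smallest counterexample, and take $Y$ and $\Phi$ from
Lemma~\ref{lem:forest}. For each component $D$ of $\Phi$, let $D^+$ consist of
the vertices of $D$ and all $y\in Y$ such that $e_y$ is an edge of $D$. The
sets $D^+$ are disjoint and connected in $G$. The vertices of $D$ have a single
color, so $D^+$ contains at most one root.

Contract each $D^+$ to a vertex with the color of $D$, and delete all edges
between the contracted vertices. A contracted vertex is a root if $D^+$
contains a root. This gives a properly colored graph $G'$ with fewer vertices
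than $G$.

Let $(u,w)\in F$, and let $P$ be a path of $G$ from $u$ to $w$ in their two
colors. If $P$ contains a vertex $y\in Y$, then the two neighbors of $y$ on $P$
have the color of $w$. By Lemma~\ref{lem:forest} they are contracted to the
same vertex. So, after omitting the vertices of $Y$, the path $P$ becomes a
walk of $G'$ from $u$ to $w$ in the same two colors. By minimality $G'$ has an
$F$-model. Replacing each contracted vertex by its set $D^+$ gives an $F$-model
in $G$, a contradiction. \qed
\end{pf}

Woodall~\cite{Woo} and Seymour conjectured that $K_{p,q}$ is a minor of $G$
whenever $p+q=\chi(G)$. Theorem~\ref{thm:bip} shows that a Kempe clique of
order $p+q$ forces this minor. In a uniquely colorable graph any two color
classes induce a connected graph, so the conjecture of Woodall and Seymour
holds for all uniquely colorable graphs.

For clique minors we use the theorem in the following form.

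\begin{lem}\label{lem:join}
Let $T$ be a Kempe clique, and let $Q_1,Q_2$ be disjoint subsets of $T$.
Suppose that $Q_i$ is completable through $Z_i$, where $Z_1,Z_2$ are disjoint
and no color of $T$ occurs on $Z_1\cup Z_2$. Let
$\{y_1,z_1\},\ldots,\{y_m,z_m\}$ be disjoint pairs in
$T\setminus(Q_1\cup Q_2)$. Then there is a clique model with $|Q_1|+|Q_2|+m$
branch sets, one containing each vertex of $Q_1\cup Q_2$ and one containing
each pair. It uses only $Z_1\cup Z_2$ and vertices whose colors occur on $T$.
\end{lem}
\begin{pf}
Apply Theorem~\ref{thm:bip} with $L=Q_1\cup\{y_1,\ldots,y_m\}$,
$R=Q_2\cup\{z_1,\ldots,z_m\}$ and $F=L\times R$. The sets $X_u$ avoid
$Z_1\cup Z_2$. For $u\in Q_i$, add to $X_u$ the branch set containing $u$ in
the model that completes $Q_i$. The sets so obtained for $u\in Q_1\cup Q_2$ are
pairwise adjacent. Each union $X_{y_l}\cup X_{z_l}$ is connected, and it is
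adjacent to all the other sets since it has a part on each side. \qed
\end{pf}

Let $g(k)$ be the least Hadwiger number of a colored graph with a Kempe clique
of order $k$. We now construct graphs for which Lemma~\ref{lem:join} is
asymptotically sharp.

Fix $m\ge2$. For each color $i\in\{1,\ldots,k\}$ take a root $r_i$ and a set
$C_i$ of $m$ further vertices, all of color $i$. For every ordered pair $(i,j)$
with $i\ne j$ choose $x_{ij}\in C_i$ uniformly and independently. For every
$i<j$ add the three edges of the path $r_i\,x_{ji}\,x_{ij}\,r_j$. The resulting
graph $G_{k,m}$ has $n=(m+1)k$ vertices, and its roots form a Kempe clique.
Call a nonempty set of vertices \emph{partial} if it has fewer than $2m$
vertices and contains none of the sets $C_i$.

\begin{lem}\label{lem:partial}
Every connected set of fewer than $2m$ vertices is partial.
\end{lem}
\begin{pf}
The set $C_i$ is independent, and no vertex has two neighbors in it. So a
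connected set containing $C_i$ contains a different neighbor for each vertex of
$C_i$, and has at least $2m$ vertices. \qed
\end{pf}

\begin{lem}\label{lem:random}
For fixed $m$, some choice of $G_{k,m}$ has Hadwiger number at most
$\frac{m+1}{2m}k+O(\log k)$.
\end{lem}
\begin{pf}
Let $X$ and $X'$ be partial sets with no color in common. Let $i$ be a color of
$X$ and $j$ a color of $X'$. With probability at least $m^{-2}$ we have
$x_{ij}\notin X$ and $x_{ji}\notin X'$. In that case no edge joins a vertex of
color $i$ in $X$ to a vertex of color $j$ in $X'$. There are fewer than $4m^2$
such pairs of colors, so $X$ and $X'$ are nonadjacent with probability at least
$\pi=m^{-8m^2}$.

For $u$ partial sets, no two with a common color, these events are independent.
There are at most $n^{2m}$ partial sets. Hence the expected number of such
families whose members are pairwise adjacent is at most
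$n^{2mu}e^{-\pi u(u-1)/2}$. This is less than $1$ for
$u=\lceil4m\pi^{-1}\ln n\rceil+2$. Fix a choice of the graph with no such
family.

Consider a clique model. At most $n/(2m)$ of its branch sets have $2m$ or more
vertices. The others are partial by Lemma~\ref{lem:partial}. Each of them
shares a color with at most $2m(m+1)$ branch sets, itself included. If there
were $2m(m+1)u$ of them, we could greedily choose $u$ with no two sharing a
color. So there are $O(\log k)$ of them. \qed
\end{pf}

\begin{thm}\label{thm:half}
$\lfloor k/2\rfloor+1\le g(k)\le(\frac12+o(1))k$.
\end{thm}
\begin{pf}
The case $k=1$ is trivial. For $k\ge2$, apply Lemma~\ref{lem:join} with single
vertices as $Q_1$ and $Q_2$, with $Z_1=Z_2=\emptyset$, and with
$\lfloor(k-2)/2\rfloor$ pairs. This gives the lower bound. The upper bound
follows from Lemma~\ref{lem:random}, since $m$ is arbitrary. \qed
\end{pf}

\section{Steiner's conjecture for even-hole-free graphs}

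The loss of a factor two disappears when the Kempe clique is covered by two
cliques of the graph.

\begin{lem}\label{lem:bisimp}
Let $v$ be a bisimplicial vertex of degree $d$ in a graph $G$ with
$\chi(G)=k$ and $\chi(G-v)<k$. Then $h(G)\ge2k-1-d$.
\end{lem}
\begin{pf}
Color $G-v$ with $k-1$ colors, and let $T$ be as in Lemma~\ref{lem:kempe}.
Since $v$ is bisimplicial, $T$ is the union of two disjoint cliques $Q_1$ and
$Q_2$, possibly empty. Lemma~\ref{lem:join} gives a clique model in $G-v$ with
$|T|$ branch sets, each meeting $N(v)$. Adding $\{v\}$, we get
$h(G)\ge|T|+1\ge2k-1-d$. \qed
\end{pf}

If $d=k-1$, the lemma gives the $K_k$ minor predicted by Hadwiger. If $d$ is
large, the neighborhood of $v$ contains a large clique.

\begin{thm}\label{thm:ehf}
Let $G$ be a nonempty graph in which every nonempty induced subgraph has a
bisimplicial vertex. Then
\[
\chi(G)\le\omega(G)+\frac{h(G)-1}{2}\le\frac{3h(G)-1}{2}.
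\]
In particular, Conjecture~\ref{conj:St} holds for even-hole-free graphs.
\end{thm}
\begin{pf}
Let $k=\chi(G)$, and let $H$ be a minimal induced subgraph with chromatic
number $k$. Take a bisimplicial vertex of $H$. Its degree $d$ in $H$ is at most
$2\omega(G)-2$. By Lemma~\ref{lem:bisimp},
\[
h(G)\ge h(H)\ge2k-1-d\ge2k+1-2\omega(G).
\]
This is the first inequality, and the second holds because
$\omega(G)\le h(G)$. Induced subgraphs of even-hole-free graphs are
even-hole-free, so the last assertion follows from Theorem~\ref{thm:cs}. \qed
\end{pf}

\section{Coloring graphs with no $K_8$ or $K_9$ minor}

Let $t\in\{8,9\}$. Suppose that some graph with no $K_t$ minor is not
$(2t-7)$-colorable, and let $\mathcal G$ be such a graph with the fewest
vertices. We use the notation of Table~\ref{tab:two}. The opening step, in
which an independent set of neighbors is contracted, is due to Dirac and is
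also the starting point of~\cite{RSo}.

\begin{table}[h]
\begin{tabular}{|p{0.08\linewidth}p{0.84\linewidth}|}
\hline
$\mathcal G$ & a smallest graph with no $K_t$ minor that is not
$(2t-7)$-colorable\\
$v$, $d$ & a vertex of minimum degree, and its degree\\
$S$, $\alpha$ & a largest independent subset of $N(v)$, and its size\\
$T$ & the neighbors of $v$ whose color occurs only once on $N(v)$, in the
coloring fixed below\\
\hline
\end{tabular}
\caption{Notation for a smallest counterexample}
\label{tab:two}
\end{table}

Contract $S\cup\{v\}$ to one vertex, or delete $v$ if it has no neighbors. The
resulting graph is $(2t-7)$-colorable by minimality. This gives a
$(2t-7)$-coloring of $\mathcal G-v$ in which all of $S$ has one color, and no
other neighbor of $v$ has that color. We fix this coloring. By
Lemma~\ref{lem:kempe}, every color occurs on $N(v)$ and $T$ is a Kempe clique.
Every vertex of $N(v)\setminus S$ has a neighbor in $S$, by the choice of $S$.

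\begin{lem}\label{lem:cases}
One of the following holds.
\begin{enumerate}
\item $\alpha\in\{2,3\}$, $T=N(v)\setminus S$ and $|T|=2t-8$.
\item $\alpha=2$, $|T|=2t-9$, and $N(v)\setminus T$ consists of $S$ and another
pair $S'$ of nonadjacent vertices.
\end{enumerate}
\end{lem}
\begin{pf}
Since every color occurs on $N(v)$, we have $d\ge2t-7\ge t$. So $N(v)$ is not a
clique, and $\alpha\ge2$. By Theorem~\ref{thm:ext} the average degree of
$\mathcal G$ is less than $2t-4$, so $d\le2t-5$. The $d-\alpha$ vertices of
$N(v)\setminus S$ carry exactly $2t-8$ colors. Hence either $d-\alpha=2t-8$ and
$\alpha\le3$, or $d-\alpha=2t-7$ and $\alpha=2$. In the second case exactly one
of these colors occurs twice. \qed
\end{pf}

In both cases no color of $T$ occurs on $N(v)\setminus T$. So these vertices
are available as $Z_1$ and $Z_2$ in Lemma~\ref{lem:join}, which we always apply
in $\mathcal G-v$. Also $\alpha\le3$, so any four vertices of $N(v)$ span an
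edge.

\begin{lem}\label{lem:five}
Let $s,s'\in S$ be distinct, and let $W\subseteq T$ be a set of five vertices,
each adjacent to $s$ or $s'$. Then some three vertices of $W$ form a set that
is completable through $\{s,s'\}$.
\end{lem}
\begin{pf}
We may assume that $s$ has at least three neighbors in $W$. If two of them are
adjacent, these two and any third form a set that is completable through
$\{s\}$. Otherwise $s$ has exactly three neighbors $a,b,c$ in $W$, and they are
independent. The other two vertices $e,f$ of $W$ are adjacent to $s'$.

Since $\alpha\le3$, both $s'$ and $e$ have a neighbor in $\{a,b,c\}$. Say that
$s'$ is adjacent to $a$. If $e$ is adjacent to $a$, then $\{a,e,f\}$ is
completable through $\{s'\}$. Otherwise we may assume that $e$ is adjacent to
$b$. Then the branch sets $\{a,s,s'\}$, $\{b\}$ and $\{e\}$ complete
$\{a,b,e\}$. \qed
\end{pf}

\begin{lem}\label{lem:first}
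The first case of Lemma~\ref{lem:cases} does not occur.
\end{lem}
\begin{pf}
It is enough to find disjoint sets $Q_1,Q_2\subseteq T$ with
$|Q_1|+|Q_2|=6$ that are completable through disjoint subsets of $S$. Indeed,
the other $2t-14$ vertices of $T$ form $t-7$ pairs. Lemma~\ref{lem:join} then
gives $t-1$ branch sets meeting $N(v)$, and with $\{v\}$ we have a $K_t$ minor.

Fix a set $T_0$ of eight vertices of $T$. If $\alpha=2$, then $T_0$ contains a
triangle $Q_1$, because any six vertices contain a triangle or an independent
triple. Lemma~\ref{lem:five}, applied to $T_0\setminus Q_1$, gives $Q_2$.

Now let $S=\{s_1,s_2,s_3\}$. Let $N_i$ be the set of neighbors of $s_i$ in
$T_0$, so that $T_0=N_1\cup N_2\cup N_3$. Let $P_i$ be the set of vertices of
$N_i$ that lie in no other $N_j$. Each $P_i$ is a clique, since two nonadjacent
vertices of $P_i$ would form an independent set of size four with
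$S\setminus\{s_i\}$. If some $|P_i|\ge4$, take four vertices of $P_i$ as $Q_1$,
and an edge among the other four vertices of $T_0$ as $Q_2$. So assume that
$|P_i|\le3$ for all $i$.

\textbf{Claim.} For some $i$ there is a set $Q_1$ of three vertices which
contains an edge and satisfies $P_i\subseteq Q_1\subseteq N_i$.

\textbf{Proof of claim.} Suppose first that $|N_i|\ge4$ for some $i$. If
$|P_i|\ge2$, any triple between $P_i$ and $N_i$ will do. If $|P_i|\le1$, take
an edge in $N_i$ and extend it to a triple in $N_i$ containing $P_i$.

Suppose now that $|N_i|\le3$ for all $i$. These three sets cover eight
vertices. So at most one vertex lies in more than one of them, and some $N_i$
has size three. Then $|P_i|\ge2$, and we take $Q_1=N_i$. This proves the claim.

The set $Q_1$ is completable through $\{s_i\}$. The five vertices of
$T_0\setminus Q_1$ are not in $P_i$, so each has a neighbor in
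$S\setminus\{s_i\}$. Lemma~\ref{lem:five} gives $Q_2$. \qed
\end{pf}

\begin{lem}\label{lem:second}
The second case of Lemma~\ref{lem:cases} does not occur.
\end{lem}
\begin{pf}
Here $\alpha=2$ and $|T|=2t-9\ge7$. Put $Z=S\cup S'$.

Suppose that $Z$ is connected. The set $T$ contains a triangle $Q_1$ and an
edge $Q_2$ disjoint from it. Its other vertices form $t-7$ pairs. So
Lemma~\ref{lem:join} gives $t-2$ branch sets which meet $T$ and avoid $Z$.
Every vertex of $T$ has a neighbor in $S$. Adding $Z$ and $\{v\}$ as branch
sets gives a $K_t$ minor.

So $Z$ is not connected. Since $\alpha=2$, it has exactly two components, and
both are cliques. Each contains at most one vertex of $S$ and at most one of
$S'$. Hence they are edges, say $ab$ and $a'b'$. Every vertex of $T$ is
adjacent to both ends of one of these edges, as otherwise it would lie in an
independent triple. Partition $T$ into $T_1$ and $T_2$ so that the vertices of
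$T_1$ are adjacent to $a$ and $b$, and those of $T_2$ to $a'$ and $b'$. By
symmetry we may assume that $|T_1|\ge t-4$.

\textbf{Case 1: $|T_1|=t-4$.} Then $|T_1|\ge4$ and $|T_2|=t-5\ge3$. Take four
vertices of $T_1$ as $Q_1$ and three vertices of $T_2$ as $Q_2$. The set $Q_1$
contains an edge, so it is completable through $\{a,b\}$. The set $Q_2$ is
completable through $\{a',b'\}$. The other vertices of $T$ form $t-8$ pairs.
Lemma~\ref{lem:join} gives $t-1$ branch sets meeting $N(v)$, and with $\{v\}$
we have a $K_t$ minor.

\textbf{Case 2: $|T_1|\ge t-3$.} Let $Q_1$ be an edge in $T_1$, and let $Q_2$
consist of a third vertex of $T_1$. At least $t-6$ of the other $2t-12$
vertices of $T$ lie in $T_1$. So these vertices can be split into $t-6$ pairs,
each meeting $T_1$. Lemma~\ref{lem:join} gives $t-3$ branch sets which meet
$T_1$ and avoid $Z$. Adding $\{a\}$, $\{b\}$ and $\{v\}$ gives a $K_t$ minor.
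\qed
\end{pf}

\begin{thm}\label{thm:small}
Every graph with no $K_8$ minor is $9$-colorable, and every graph with no $K_9$
minor is $11$-colorable.
\end{thm}
\begin{pf}
A smallest counterexample would satisfy one of the two cases of
Lemma~\ref{lem:cases}. These are excluded by Lemmas~\ref{lem:first}
and~\ref{lem:second}. \qed
\end{pf}

\end{document}
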